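\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinr}{{\rm SINR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{The Transmission Capacity of Downlink SDMA with Arbitrary Limited Feedback and Linear Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gain of space division multiple access (SDMA) depends on how users describe their channels and on what the transmitter does with these descriptions. Existing analyses of SDMA in random networks fix both choices. This paper optimizes over them. We consider a Poisson network in which each transmitter has $M$ antennas and each user feeds back $B$ bits. As $\min(M,B)$ grows, with no restriction on the ratio $B/M$, we determine the minimum outage probability at every density of streams, and the transmission capacity including its leading constant. The converse covers every feedback rule, every linear precoder, every power control and user selection rule based on the feedback, and any number of streams. It is matched by random vector quantization and regularized zero-forcing on an optimized number of antennas. The transmission capacity is proportional to $\min(M,B)$ for every path loss exponent $\alpha>2$, whereas single-stream transmission attains at most order $\min(M,B)^{2/\alpha}$. At high target SINR, it can be strictly better to leave antennas unused.
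\end{abstract}

\section{Introduction}

A transmitter with several antennas can serve several users at once if it knows their channels well enough to separate the streams. In a decentralized network this knowledge arrives over feedback links of finite rate. Each user then suffers from the residual interference of its own transmitter and from the interference of all the others.

Kountouris and Andrews \cite{KA} studied this situation for zero-forcing in a Poisson network. Their main theorem gives the outage probability of a user at distance $d$ as
\begin{equation}\label{eq:KA}
1-\frac{\exp\left(-\lambda\cI_K\beta^{2/\alpha}d^2-K\beta d^\alpha\sigma^2/P\right)}{\left(1+\beta\,2^{-B/(M-1)}\right)^{K-1}},
\end{equation}
where $\lambda$ is the density of transmitters, $K\le M$ is the number of streams, $\beta$ is the target signal-to-interference-plus-noise ratio (SINR), $P/\sigma^2$ is the transmit SNR, and $\cI_K$ is of order $K^{2/\alpha}$. The resulting transmission capacity is $O(M^{1-2/\alpha})$ even with unlimited feedback. With $K=M$, it is positive only if $B$ grows like $M\log_2M$. They concluded that a single stream is usually preferable.

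Formula \eqref{eq:KA} concerns one quantizer and one precoder. Its derivation also takes the useful gain to be a unit-mean exponential for every $K$, and takes the gains of different beams to be independent. It therefore leaves open what $B$ bits of feedback can achieve. We answer this question for large systems and linear precoding, without approximations of this kind.

\subsection{Related Work}
The feedback requirement of zero-forcing in an isolated cell was found by Jindal \cite{Jindal}. Dai, Liu, Rider and Gao \cite{Dai} optimized the fraction of active users in a large cell. They assumed zero-forcing and a selection rule that ignores the channel directions, and they showed that random codebooks asymptotically minimize chordal distortion. Wagner, Couillet, Debbah and Slock \cite{Wagner} obtained the large-system SINR of regularized zero-forcing (RZF) with imperfect channel knowledge and optimized the regularization. Muharar, Zakhour and Evans \cite{Muharar} treated RZF with random vector quantization (RVQ) in two cells. Our achievability lemma is a calculation of this known type.

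For Poisson networks, SDMA with perfect channel knowledge is studied in \cite{KA09,Li,Chen}. In particular, Chen, Qiu and Liang \cite{Chen} found that serving a fixed fraction of $M$ users makes the area spectral efficiency of a cellular network linear in $M$. Park, Lee, Andrews and Heath \cite{Park} optimized the feedback rate of maximum ratio transmission and of zero-forcing in cellular networks.

All of these works evaluate prescribed schemes. Optimality over all codebooks is known for single-user beamforming, where Santipach and Honig \cite{Santipach} showed that RVQ is asymptotically optimal. With several users, minimizing each user's distortion need not be optimal, since the transmitter needs a joint function of all the channels. Sohrabi, Attiah and Yu \cite{Sohrabi} formulated this as a distributed source coding problem and obtained numerical gains for sparse channels. We know of no earlier converse with the correct constant for arbitrary feedback and linear precoding, even in an isolated cell.

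\subsection{Main Contributions}
First, we give a lower bound on the outage probability of every scheme and show that it is asymptotically attained at every density of streams (Theorem~\ref{th:out}). This determines the transmission capacity for every outage constraint, target SINR, path loss exponent and SNR (Theorem~\ref{th:tc}).

Second, we prove an inequality for a single cluster, on which the converse rests (Proposition~\ref{pr:load}). A user that can tolerate a given level of outside interference consumes at least a definite share of the cluster, and the shares sum to at most one. This extends the effective bandwidth of Tse and Hanly \cite{TseHanly} to arbitrary finite-rate feedback.

Finally, we obtain the optimal numbers of streams and of active antennas. We also show that a constant number of bits per antenna is necessary and sufficient for any fixed fraction of the full-feedback capacity.

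The proof borrows three ideas: uplink--downlink duality \cite{VT}; the energy increment argument of weak regularity \cite{FK}, with a matrix entropy as potential in the spirit of \cite{LRS}; and the barrier method for sums of rank-one matrices \cite{BSS,SV}.

\section{System Model and Preliminaries}

The transmitters form a Poisson point process of intensity $\lambda$ in $\mathbb{R}^2$. Each has $M$ antennas and peak power $P$, and forms a cluster with $K$ single-antenna users at distance $d$. We allow $K>M$. Received power decays with exponent $\alpha>2$, and the noise variance is $\sigma^2\ge0$. All fading vectors are independent $\mathcal{CN}(0,I_M)$ row vectors. We write
\[
\gamma=\frac2\alpha,\qquad \nu=\frac{\sigma^2d^\alpha}{P},\qquad a=\frac{\beta}{1+\beta},\qquad c_0=\pi d^2\,\Gamma(1-\gamma).
\]
Logarithms are natural unless indicated. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$.

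\subsection{Finite Rate Feedback Model}
Each cluster has a random seed that is known to its transmitter and its users and is independent of everything else. User $k$ sends a message $U_k\in\{1,\dots,2^B\}$, which may be any measurable function of its channel $h_k$ and the seed. Different users may use different rules. The size of the system is measured by
\[
N=\min(M,b),\qquad b=B\log2 .
\]

\subsection{Linear Precoding}
The transmitter chooses an $M\times K$ precoder $W=[w_1,\dots,w_K]$ with $\|W\|_F\le1$. It may be any measurable function of $U_1,\dots,U_K$ and the seed. Columns may vanish or have unequal norms. A \emph{scheme} consists of $K$, the law of the seed, the feedback rules and the precoding rule. All clusters use the same scheme. Interference is treated as noise, so
\[
\sinr_k=\frac{|h_kw_k|^2}{\sum_{j\ne k}|h_kw_j|^2+I_k+\nu},\qquad I_k=\sum_i\left(\frac{d}{D_i}\right)^{\alpha}\|g_iW_i\|^2 .
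\]
Here $D_i$, $g_i$ and $W_i$ are the distance, channel and precoder of the $i$-th interferer. We set $\sinr_k=0$ if $w_k=0$. Define the \emph{margin} of user $k$ by
\begin{equation}\label{eq:margin}
n_k=a^{-1}|h_kw_k|^2-\|h_kW\|^2 .
\end{equation}
Then $\sinr_k>\beta$ exactly when $n_k>I_k+\nu$.

\subsection{Performance Metrics}
\emph{Outage probability.} Let $\cF=K^{-1}\sum_k\Pb(\sinr_k\le\beta)$. The interference $I_k$ is independent of the cluster of user $k$. By the Laplace functional of the Poisson process \cite{HG},
\[
\E e^{-sI_k}=\exp(-c_0\lambda\cI s^\gamma),\qquad \cI=\E\|gW\|^{2\gamma},
\]
where $g\sim\mathcal{CN}(0,I_M)$ is independent of $W$. We ignore the trivial case $\cI=0$, in which $\cF=1$. Let $\xi$ be the positive stable variable with $\E e^{-s\xi}=e^{-s^\gamma}$, and let $\phi(z)=\Pb(\xi^\gamma\le z)$. Every scheme satisfies
\begin{equation}\label{eq:exact}
1-\cF=\frac1K\sum_{k=1}^K\E\,\phi\!\left(\frac{(n_k-\nu)_+^\gamma}{c_0\lambda\cI}\right).
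\end{equation}
Let $\hat\phi$ be the least concave majorant of $\phi$ on $[0,\infty)$. Simon \cite[Theorem, part (a)]{Simon} proved that $\xi^r$ is unimodal for every $r>0$. Thus $\phi$ is convex and then concave, and
\begin{equation}\label{eq:hull}
\hat\phi(z)=\sup_{0<\tau\le1}\tau\,\phi(z/\tau).
\end{equation}
The function $\hat\phi$ is linear up to the maximizer of $\phi(z)/z$ and equals $\phi$ beyond it. It is an increasing homeomorphism from $[0,\infty)$ onto $[0,1)$.

\emph{Multi-stream transmission capacity.} Following \cite{Weber,KA}, a scheme with outage at most $\epsilon$ at intensity $\lambda$ achieves $K\lambda(1-\epsilon)$. Let $\mathcal{C}^*$ be the supremum of this quantity over all schemes and intensities with $\cF\le\epsilon$. Our results are unchanged if the constraint is imposed on each user separately.

\section{Optimal Performance Analysis}

For real $0<m\le M$, put
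\[
\delta_m=2^{-B/m},\qquad \omega_m=\nu+\frac{1+\beta\delta_m}{1+\beta}.
\]
The results are expressed through
\begin{align}
\cK(n)&=\max_{0<m\le M}\ \frac{m(1-\delta_m)}{\beta\left(n+\frac{1+\beta\delta_m}{1+\beta}\right)},\qquad n\ge0,\label{eq:K}\\
\Omega&=\max_{t>0}\,t^\gamma\,\cK(t+\nu)=\frac{\gamma^\gamma(1-\gamma)^{1-\gamma}}{\beta}\max_{0<m\le M}\frac{m(1-\delta_m)}{\omega_m^{1-\gamma}}.\label{eq:Omega}
\end{align}
For given $m$, the best $t$ is $\gamma\omega_m/(1-\gamma)$. We have $m(1-\delta_m)\le N$ and $M(1-\delta_M)\ge(1-e^{-1})N$. Hence $\cK(n)$ is of order $N/(1+n)$, and $\Omega$ is of order $N$.

\subsection{Outage Probability}
The \emph{RVQ--RZF scheme} uses only $m$ of the antennas. Each user has an independent codebook of $2^B$ i.i.d.\ isotropic unit vectors in $\mathbb{C}^m$ and reports the codeword nearest to its channel in chordal distance. The transmitter multiplies the reported codewords by independent lengths drawn from the seed, so that they form the rows $\hat h_k$ of a matrix $\hat H$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. It then uses
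\begin{equation}\label{eq:rzf}
W=\frac{W_0}{\|W_0\|_F},\qquad W_0=\left(\hat H^{\rm H}\hat H+\Big(\frac m\beta-\frac K{1+\beta}\Big)I\right)^{-1}\hat H^{\rm H}.
\end{equation}

\begin{theorem}\label{th:out}
\textit{Fix $\alpha>2$, $\beta>0$, $d>0$ and $\nu\ge0$. For every $\eta>0$ there is $N_0$ such that the following hold whenever $N\ge N_0$.}

\textit{(a) For every $K$, every $\lambda$ and every scheme,
\begin{equation}\label{eq:main}
\cF\ \ge\ 1-\hat\phi\!\left(\frac{\Omega}{c_0\lambda K}\right)-\eta .
\end{equation}}

\textit{(b) There are integers $m\le M$ and $K$ with the following property. For every $\lambda$, the RVQ--RZF scheme, switched on independently in each cluster with a suitable probability, gives every user an outage probability of at most
\[
1-\hat\phi\!\left(\frac{\Omega}{c_0\lambda K}\right)+\eta .
\]}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:out}.\end{IEEEproof}

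The number $K$ in (b) does not depend on $\lambda$. The theorem therefore gives the minimum outage probability at every density $\lambda K$ of streams.

\subsection{Multi-stream Transmission Capacity}

\begin{theorem}\label{th:tc}
\textit{Fix also $\epsilon\in(0,1)$. As $\min(M,B)\to\infty$, uniformly in $B/M$,
\begin{equation}\label{eq:tc}
\mathcal{C}^*=(1+o(1))\,\frac{(1-\epsilon)\,\gamma^\gamma(1-\gamma)^{1-\gamma}}{c_0\,\beta\,\hat\phi^{-1}(1-\epsilon)}\ \max_{0<m\le M}\frac{m\left(1-2^{-B/m}\right)}{\left(\nu+\frac{1+\beta2^{-B/m}}{1+\beta}\right)^{1-\gamma}} .
\end{equation}
In particular, $\mathcal{C}^*=\Theta(\min(M,B))$.}
\end{theorem}
\begin{IEEEproof}
If $\cF\le\epsilon$, Theorem~\ref{th:out}(a) gives $c_0\lambda K\le\Omega/\hat\phi^{-1}(1-\epsilon-\eta)$. By part (b), $c_0\lambda K=\Omega/\hat\phi^{-1}(1-\epsilon+\eta)$ is feasible. Now let $\eta\to0$.
\end{IEEEproof}

\begin{remark}
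For $\alpha=4$ we have $\phi(z)=\operatorname{erfc}(1/(2z))$. Without noise and for $\epsilon\le1/2$, formula \eqref{eq:tc} becomes
\[
\mathcal{C}^*\sim\frac{(1-\epsilon)\operatorname{erf}^{-1}(\epsilon)\sqrt{1+\beta}}{\pi^{3/2}d^2\beta}\ \max_{0<m\le M}\frac{m(1-\delta_m)}{\sqrt{1+\beta\delta_m}} .
\]
\end{remark}

\subsection{User Capacity of a Cluster}
Both theorems come from identifying $\cK(n)$ as the number of users to which a cluster can give margin $n$. We start with achievability.

\begin{lemma}\label{le:rzf}
\textit{Let $m\to\infty$ with $K/m\to y>0$ and $\delta_m\to\delta<1$. Suppose that
\[
n:=\frac{1-\delta}{\beta y}-\frac{1+\beta\delta}{1+\beta}>0 .
\]
Then, under the RVQ--RZF scheme, the margin of each user converges to $n$ in probability.}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:rzf}.\end{IEEEproof}

The converse must allow unequal margins, because a scheme may favor some users at the expense of others.

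\begin{prop}\label{pr:load}
\textit{Fix $\beta>0$, $L\ge1$ and $\eta>0$. Consider any scheme with $K\le LN$ whose precoder always satisfies $\|W\|^2\le L/N$. With probability $1-o(1)$ as $N\to\infty$, uniformly over such schemes,
\begin{equation}\label{eq:load}
\sum_{k:\ 1/L\le n_k\le L}\frac1{\cK(n_k)}\ \le\ 1+\eta .
\end{equation}}
\end{prop}
\begin{IEEEproof}See Appendix~\ref{ap:load}, which uses the lemmas of Appendices~\ref{ap:det} and~\ref{ap:reg}.\end{IEEEproof}

The restrictions on $K$, $\|W\|$ and $n_k$ are removed in the proof of Theorem~\ref{th:out}.

\section{Effect of Limited Feedback}

\subsection{Performance Degradation due to Finite Rate Feedback}
Put $\tilde\beta=\beta/(1+(1+\beta)\nu)$. By \eqref{eq:tc}, the ratio of $\mathcal{C}^*$ to its value in the limit $B/M\to\infty$ is asymptotically
\[
\max_{0<m\le M}\ \frac mM\cdot\frac{1-\delta_m}{(1+\tilde\beta\delta_m)^{1-\gamma}} .
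\]
Taking $m=M$ shows that this is at least $1-(1+\beta)2^{-B/M}$. Since $m(1-\delta_m)$ increases with $m$, it is at most $1-2^{-B/M}$.

\subsection{Feedback Rate Scaling}
To retain a fraction $1-\eta$ of the full-feedback capacity in a large system, $M\log_2(1/\eta)$ bits per user are therefore necessary, and $M\log_2((1+\beta)/\eta)$ bits are sufficient. The additional factor $\log_2M$ in \cite{KA} is not a limitation of finite-rate feedback as such.

When $B$ is small compared with $M$, the maximum in \eqref{eq:tc} may occur at $m<M$. For example, let $\alpha=4$, $\nu=0$, $\beta=20$~dB and $M\gg B$. With $r=b/m$, the maximum is $b$ times the maximum of $(1-e^{-r})/(r\sqrt{1+100e^{-r}})$. This is about $0.154$, attained near $r=5.1$. Spreading the bits over all antennas corresponds to $r\to0$ and gives about $0.0995$. Using only about $B/7.3$ antennas thus improves the capacity by a factor of about $1.5$.

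\subsection{Optimal Number of Streams}
For a maximizing or nearly maximizing $m$, the scheme of Theorem~\ref{th:out}(b) uses
\begin{equation}\label{eq:Kstar}
K=\left\lfloor\frac{(1-\gamma)\,m(1-\delta_m)}{\beta\,\omega_m}\right\rfloor=\Theta(N)
\end{equation}
streams. This order is necessary. By \eqref{eq:few} below, any scheme with $K$ streams achieves at most $O(K^{1-\gamma}N^\gamma)$ under a fixed outage constraint. A single stream therefore gives $O(N^{2/\alpha})$ and loses an unbounded factor. This asymptotic conclusion does not rule out a single stream being best for the small arrays considered numerically in \cite{KA}.

\section{Conclusions}
We determined the asymptotic minimum outage probability and transmission capacity of linear SDMA with $B$-bit feedback in a Poisson network. For i.i.d.\ Rayleigh fading, no joint design of feedback and precoding improves the leading term achieved by RVQ and RZF, once the numbers of antennas and streams are chosen correctly.

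Several questions remain. The results give no useful error bound for small arrays. The bound \eqref{eq:main} holds for every $K$, but is shown to be attained only when $K$ may be optimized. Nonlinear precoding, rate splitting, interactive feedback and feedback about the interferers lie outside the model and might do better.

\appendix

Throughout the appendix, $c$ and $C$ are positive constants that may change from line to line. They depend only on parameters declared fixed, and never on $M$, $B$, $K$, $\lambda$ or the scheme. The same uniformity applies to $o(1)$ terms as $N\to\infty$.

\subsection{Proof of Theorem~\ref{th:out}}\label{ap:out}

Concavity gives
\begin{equation}\label{eq:scale}
\hat\phi(tz)\le\hat\phi(z)+t-1\qquad(t\ge1).
\end{equation}
It suffices to prove both parts with $C\eta+o(1)$ in place of $\eta$, where $C$ does not depend on $\eta$.

\emph{Part (a).} For any events $E_k$, \eqref{eq:exact} and Jensen's inequality give
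\begin{equation}\label{eq:jensen}
1-\cF\le\frac1K\sum_k\Pb(E_k^c)+\hat\phi\!\left(\frac{\E\sum_k1_{E_k}(n_k-\nu)_+^\gamma}{c_0\lambda K\cI}\right).
\end{equation}
Moreover, any precoder computed from the messages satisfies
\begin{equation}\label{eq:gain}
\Pb\left(|h_kw_k|^2>2N\|w_k\|^2\right)=o(1).
\end{equation}
If $N=M$, this follows from $\Pb(\|h_k\|^2>2M)\le1/M$. If $N=b$, condition on the seed and the other messages. Then $w_k$ has at most $e^b$ possible values, and each fixed value gives probability at most $e^{-2b}$.

Let $s_1\ge\dots\ge s_K\ge0$ be the singular values of $W$, padded with zeros. Given $W$, the variable $\|gW\|^2$ has the law of $\sum_is_i^2Z_i$, with $Z_i$ independent unit exponentials. For an integer $r\le K$, let $\Pi$ be the projection of $\mathbb{C}^K$ onto the first $r$ right singular vectors, so that $\sum_k\Pi_{kk}=r$. Let $e_k$ be the $k$-th coordinate vector. We distinguish three cases, with $\kappa>0$ small in terms of $\eta$.

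\emph{Case 1: $K\le\kappa N$.} Let $E_k$ be the complement of the event in \eqref{eq:gain}. Since $n_k\le|h_kw_k|^2/\beta$,
\[
\sum_k1_{E_k}(n_k-\nu)_+^\gamma\le(2N/\beta)^\gamma K^{1-\gamma}\|W\|_F^{2\gamma}.
\]
By concavity of $t^\gamma$, we have $\cI\ge\Gamma(1+\gamma)\E\|W\|_F^{2\gamma}$. Thus, for any $K$,
\begin{equation}\label{eq:few}
1-\cF\le\hat\phi\!\left(\frac{CK^{1-\gamma}N^\gamma}{c_0\lambda K}\right)+o(1).
\end{equation}
For $K\le\kappa N$ and small $\kappa$, the numerator is at most $\Omega$.

\emph{Case 2: $K\ge N/\kappa$.} Take $r=M$ if $M\le b$, and $r=\lceil2b/\log(1+a/4)\rceil$ otherwise. Then $r\le CN\le K$. All but $4r/a$ users have $\Pi_{kk}\le a/4$. If such a user has $n_k>0$, then $|h_kw_k|>\sqrt a\,\|h_kW\|$, and hence
\[
|h_kW(I-\Pi)e_k|^2>\tfrac a4\|h_kW\|^2\ge\tfrac a4\|h_kW\Pi\|^2 .
\]
This is impossible if $W(I-\Pi)=0$, which covers $r=M$. Otherwise, for a fixed matrix $W$, the left side is exponential with mean at most $s_r^2$. It is independent of $\|h_kW\Pi\|^2$, which dominates $s_r^2(Z_1+\dots+Z_r)$. The inequality thus has probability at most $(1+a/4)^{-r}\le e^{-2b}$. A union bound over the values of $U_k$ gives
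\[
1-\cF\le\frac{4r}{aK}+e^{-b}\le C\kappa+o(1).
\]

\emph{Case 3: $\kappa N<K<N/\kappa$.} Take $r=\lceil\eta^3K\rceil$ and put
\[
p=\sum_i\min(s_i^2,s_r^2)\le1,\qquad W'=W(I-\Pi)/\sqrt p,
\]
with $W'=0$ if $p=0$. Since $p\ge rs_r^2$, we have $\|W'\|_F\le1$ and $\|W'\|^2\le1/r$. The variable $\sum_i\min(s_i^2,s_r^2)Z_i$ has mean $p$ and variance at most $p^2/r$. Using $|x^\gamma-p^\gamma|\le|x-p|^\gamma$, we get
\begin{equation}\label{eq:mark}
\cI\ge(1-r^{-\gamma/2})\,\E p^\gamma .
\end{equation}

Let $a'=(\sqrt a-\eta)^2$ and $\beta'=a'/(1-a')$. Let $n_k'$ be the margins of $W'$ at target $\beta'$, and let $\cK'$ and $\Omega'$ correspond to $\beta'$. By \eqref{eq:Omega}, $\Omega'\le(\beta/\beta')\Omega\le(1+C\eta)\Omega$.

All but $2\eta K$ users have $\Pi_{kk}\le\eta^2$. If such a user has $n_k>0$, then
\[
|h_kW(I-\Pi)e_k|\ge(1-\eta/\sqrt a)|h_kw_k|,\qquad\|h_kW(I-\Pi)\|\le\|h_kW\|,
\]
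and so $n_k\le p\,n_k'$. Since $p\le1$, it follows that $(n_k-\nu)_+^\gamma\le p^\gamma(n_k'-\nu)_+^\gamma$.

Choose a constant $L$ with $L\ge1/\kappa$, $L\ge2N/(ra')$ and $KL^{-\gamma}\le\eta\Omega$. Then Proposition~\ref{pr:load} applies to $W'$ at target $\beta'$, and \eqref{eq:gain} gives $\Pb(n_k'>L)=o(1)$. Let $E_k$ be the event that $\Pi_{kk}\le\eta^2$, that $n_k'\le L$, and that \eqref{eq:load} holds for $W'$. Then $K^{-1}\sum_k\Pb(E_k^c)\le2\eta+o(1)$. Since $(n-\nu)_+^\gamma\le\Omega'/\cK'(n)$,
\[
\sum_k1_{E_k}(n_k-\nu)_+^\gamma\le p^\gamma\left(KL^{-\gamma}+(1+\eta)\Omega'\right)\le(1+C\eta)\,\Omega\,p^\gamma .
\]
Combining this with \eqref{eq:scale}, \eqref{eq:jensen} and \eqref{eq:mark} proves (a).

\emph{Part (b).} A maximizer in \eqref{eq:Omega} is at least $cN$. If it exceeds $b/\eta$, replace it by $b/\eta$. This loses at most a factor $1-C\eta$, because for all $m\ge b/\eta$ we have $m(1-\delta_m)\in[(1-\eta)b,b]$ and $\delta_m\ge1-\eta$. Round the result down to an integer $m$, which loses a factor $1-o(1)$, and take $K$ from \eqref{eq:Kstar}.

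Along any sequence with $N\to\infty$, we may pass to a subsequence on which $\delta_m$ and $K/m$ converge as in Lemma~\ref{le:rzf}. The limiting margin is $n=\nu+\gamma\lim\omega_m/(1-\gamma)$, and
\[
K(n-\nu)^\gamma\ge(1-C\eta-o(1))\,\Omega .
\]
Switch each cluster on with probability $\tau$. Then $\cI\le\tau$ by Jensen's inequality. Uniformly in $\lambda$ and $\tau$, each user succeeds with probability at least
\[
\tau\,\phi\!\left(\frac{(1-C\eta-o(1))\,\Omega}{c_0\lambda K\tau}\right)-o(1).
\]
Optimizing over $\tau$ and using \eqref{eq:hull} and \eqref{eq:scale} proves (b).

\subsection{Proof of Lemma~\ref{le:rzf}}\label{ap:rzf}

All limits are in probability. Write the regularization in \eqref{eq:rzf} as $\kappa_mm$. Then $\kappa_m\to\kappa=1/\beta-y/(1+\beta)$, which is positive because $n>0$. Let $G=(\hat H^{\rm H}\hat H+\kappa_mmI)^{-1}$, and let $G_k$ be the same matrix with row $k$ of $\hat H$ omitted.

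By the Mar\v{c}enko--Pastur theorem \cite{BS}, $\tr G_k$ converges to the unique positive solution of $1/x=\kappa+y/(1+x)$, and $m\tr G_k^2$ converges to a positive constant. The solution is $x=\beta$. Since $\hat h_k$ is independent of $G_k$, and $\|G_k\|\le C/m$, the quadratic forms $\hat h_kG_k\hat h_k^{\rm H}$ and $m\hat h_kG_k^2\hat h_k^{\rm H}$ have the same limits as the traces.

The $k$-th column of $W_0$ is $w_{0k}=G_k\hat h_k^{\rm H}/(1+\hat h_kG_k\hat h_k^{\rm H})$. Hence $\hat h_kw_{0k}\to a$ and $m\|w_{0k}\|^2\to q$ for some $q>0$. Since $\|W_0\|^2\le1/(4\kappa_mm)$, bounded convergence and symmetry give $\|W_0\|_F^2\to yq$.

The Hermitian matrix $Y=\hat HW_0$ satisfies $Y-Y^2=\kappa_mmW_0^{\rm H}W_0$. Therefore
\[
a^{-1}|\hat h_kw_k|^2-\|\hat h_kW\|^2=\frac{Y_{kk}^2/a-Y_{kk}+\kappa_mm\|w_{0k}\|^2}{\|W_0\|_F^2}\to\frac\kappa y .
\]

The squared chordal error $Z$ of RVQ satisfies $\Pb(Z>t)=(1-t^{m-1})^{2^B}$ \cite{Jindal}, so $Z\to\delta$. Up to a phase, the channel on the $m$ active antennas is thus
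\[
h_k=(\sqrt{1-\delta}+o(1))\,\hat h_k+(\sqrt\delta+o(1))\,z_k .
\]
Given $\hat H$, the vector $z_k$ is uniform on the sphere of radius $\sqrt m$ orthogonal to $\hat h_k$. With probability tending to one, $\|W\|^2\le C/m$ and $\|\hat h_kW\|\le C$. Conditional second moments then give
\[
\|z_kW\|^2\to1,\qquad z_kw_k\to0,\qquad z_kWW^{\rm H}\hat h_k^{\rm H}\to0 .
\]
Hence $n_k\to(1-\delta)\kappa/y-\delta=n$.

\subsection{A Deterministic Inequality}\label{ap:det}

\begin{lemma}\label{le:det}
\textit{Let $X_k$ be $M\times M$ matrices with $0\preceq X_k\prec I$ and $-\log\det(I-X_k)\le b$. Let $q_k>0$, $n_k\ge0$ and $R=\sum_kq_k((1+n_k)I-aX_k)$. Then
\[
\sum_k\frac{q_k\tr(X_kR^{-1})}{\cK(n_k)}\le\beta .
\]}
\end{lemma}

\begin{IEEEproof}
Let $x(r)=1-e^{-r}$ and $\rho=b/M$. In an eigenbasis of $R$, write the diagonal entries of $X_k$ as $x(r_{ki})$. Hadamard's inequality gives $\sum_ir_{ki}\le M\rho$. Put
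\[
\pi_k=\frac{q_k(1+n_k)}{\sum_jq_j(1+n_j)},\qquad a_k=\frac a{1+n_k},\qquad \ell_k=\frac{M}{\beta(1+n_k)\cK(n_k)} .
\]
The claim is that $\sum_iu_i\le M$, where $u_i\ge0$ is the solution of
\begin{equation}\label{eq:ui}
u_i=\sum_k\pi_k(\ell_k+a_ku_i)\,x(r_{ki}).
\end{equation}

Define $s(u)=(e^{\rho u}-1)/u$ and $g(u)=u/x(\rho u)=u+1/s(u)$, extended by continuity to $u=0$. Both are positive and increasing, and $g$ is convex. Taking $m=M/u$ in \eqref{eq:K} gives $\ell_k+a_ku\le g(u)$ for $u\ge1$. With $\theta_k=\min(1,a_k/g'(1))$, it follows that
\begin{equation}\label{eq:mix}
\ell_k+a_ku\le\theta_kg(u)+(1-\theta_k)g(1)\qquad\text{for all }u\ge0 .
\end{equation}
Indeed, if $\theta_k=1$ and $u\ge1$, this was just shown. In all other cases the left side is at most $g(1)+\theta_kg'(1)(u-1)$, and convexity applies.

Next, for all $r,u\ge0$,
\begin{align}
s(u)\,[\,g(u)x(r)-u\,]&\le r-\rho-\rho\,(u-1),\label{eq:t1}\\
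s(u)\,[\,g(1)x(r)-u\,]&\le r-\rho-s(1)(u-1).\label{eq:t2}
\end{align}
Inequality \eqref{eq:t1} is the tangent bound for the concave function $x$ at $\rho u$. For \eqref{eq:t2}, consider the convex function $\Theta(y)=-\log(1-y/g(1))$ on $y<g(1)$. Put $y=g(1)x(r)$ and $y_0=u+g(1)-g(u)$. Then $\Theta(y)=r$, $\Theta(1)=\rho$, $\Theta'(1)=s(1)$ and $\Theta'(y_0)=s(u)$. The tangent bounds at $y_0$ and at $1$ give
\begin{align*}
r&\ge\rho+s(1)(y_0-1)+s(u)(y-y_0)\\
&=\rho+s(1)(u-1)+s(u)(y-u)+(s(u)-s(1))(g(u)-g(1)).
\end{align*}
The last product is nonnegative, which proves \eqref{eq:t2}.

Let $t=\sum_k\pi_k(\theta_k\rho+(1-\theta_k)s(1))>0$. Combining \eqref{eq:ui}--\eqref{eq:t2} yields
\[
0=s(u_i)\sum_k\pi_k\left[(\ell_k+a_ku_i)x(r_{ki})-u_i\right]\le\sum_k\pi_kr_{ki}-\rho-t(u_i-1).
\]
Summing over $i$ gives $t\sum_i(u_i-1)\le0$.
\end{IEEEproof}

\subsection{Regularizing an Arbitrary Feedback Rule}\label{ap:reg}

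Call a Hermitian matrix $A$ a \emph{test matrix} if $\|A\|\le1$ and $\|A\|_F^2\le N$. For $S\succeq0$, put $\cH(S)=\tr(S^{1/2}-I)^2$. This is a convex function of $S$, and
\begin{equation}\label{eq:H}
S\preceq2I+2(S^{1/2}-I)^2 .
\end{equation}
The next lemma shows that $o(N)$ additional bits make the relevant quadratic forms concentrate, whatever the feedback rule.

\begin{lemma}\label{le:reg}
\textit{There is $v=v(N)\to0$ with the following property. Let $h\sim\mathcal{CN}(0,I_M)$, and let $U$ be a function of $h$ with at most $2^B$ values. There are a finite-valued function $U'$ of $h$ that determines $U$, a function $T$ of $U'$ called the type, and a set of good types of probability at least $1-v$. Put
\[
\mu=\E[h\mid U'],\qquad S=\E[h^{\rm H}h\mid U'],\qquad\Sigma=S-\mu^{\rm H}\mu .
\]
For each good type $t$ there is a matrix $X$ such that the following hold for all test matrices $A$.}

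\textit{(R1) At every value of $U'$ of type $t$, we have $\|\mu\|^2\le3N$ and $\cH(S)\le3N$. Moreover, each of $\|\Sigma\|$, $\left|\|\mu\|^2-\tr X\right|$ and $\E\left[\,|hAh^{\rm H}-\tr AS|\mid U'\right]$ is at most $vN$.}

\textit{(R2) $0\preceq X\prec I$ and $-\log\det(I-X)\le b+vN$.}

\textit{(R3) $\E\left[\,|\tr A(S-I)|+|\mu A\mu^{\rm H}-\tr AX|\mid T=t\right]\le vN$.}
\end{lemma}

\begin{IEEEproof}
Values of probability zero are ignored. We use the following observation twice. Suppose that a functional of a finite partition lies in $[0,\Psi_{\max}]$ for all refinements of a given partition by at most $J$ bits. Then there is a refinement by fewer than $J$ bits such that any further bit raises the functional by at most $\Psi_{\max}/J+1$. To see this, apply the pigeonhole principle to the suprema over $j$-bit refinements, $0\le j\le J$, and take a near-maximizer.

\emph{Step 1: a priori bounds.} Let $U'$ refine $U$ by at most $J=\lceil\sqrt N\rceil$ bits, and let $P_u=\Pb(U'=u)$. The law of $h$ given $U'=u$ has relative entropy $\log(1/P_u)$ with respect to the prior. Gaussians maximize entropy for a given covariance, so
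\begin{equation}\label{eq:ent}
\tr S-M-\log\det\Sigma\le\log(1/P_u).
\end{equation}
Since $s-1-\log s\ge(\sqrt s-1)^2$ and $\Sigma\preceq S$, the left side is at least $\|\mu\|^2$ and at least $\cH(S)$. Thus both are at most
\[
\cD=\min\{\log(1/P_u),\ \tr S+M\}.
\]
The first entry exceeds $b+J+x$ with probability at most $e^{-x}$. The second has mean $2M$ and variance at most $M$. Hence $\E\cD^2\le CN^2$ and $\Pb(\cD>3N)=o(1)$.

\emph{Step 2: choice of $U'$.} Consider
\[
\Psi=\E\left[\|\mu\|^2+\tr(S\log S-S+I)\right].
\]
We have $0\le s\log s-s+1\le C(\sqrt s-1)^2\log(e+s)$ and $\|S\|\le2+2\cD$. So $0\le\Psi\le CN\log N$ by Step 1. Choose $U'$ by the observation above. For any further bit $V$, the new conditional moments $\mu'$ and $S'$ satisfy
\begin{equation}\label{eq:inc}
\E\|\mu'-\mu\|^2+\E\,\mathsf{D}(S'\|S)\le C\sqrt N\log N,
\end{equation}
where $\mathsf{D}(S'\|S)=\tr(S'\log S'-S'\log S-S'+S)$.

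We use Klein's inequality $\mathsf{D}\ge0$ and the Golden--Thompson inequality $\tr e^{Y+Z}\le\tr(e^Ye^Z)$ for Hermitian $Y,Z$ \cite{Carlen}. From $\mathsf{D}(S'\|e^{\log S+Y})\ge0$, we obtain for $\|Y\|\le1$ that
\[
\tr YS'\le\mathsf{D}(S'\|S)+\tr S(e^Y-I)\le\mathsf{D}(S'\|S)+\tr SY+\tr SY^2 .
\]
Take $Y=\pm N^{-1/4}A$, where the test matrix $A$ may depend on $U'$. By \eqref{eq:H}, $\tr SA^2\le2N+2\cD$. Hence
\begin{equation}\label{eq:inc2}
\E|\tr A(S'-S)|\le CN^{3/4}\log N .
\end{equation}

Define, as functions of $U'$,
\[
f_1=\max_A\E\left[\,|hAh^{\rm H}-\tr AS|\mid U'\right],\qquad f_2=\max_{\|y\|=1}\E\left[\,|{\rm Re}\,(h-\mu)y|\mid U'\right].
\]
Let $V$ be the sign of $hAh^{\rm H}-\tr AS$ for a maximizing $A$. Then $\E f_1$ equals the left side of \eqref{eq:inc2}, so $\E f_1=o(N)$. The same choice for $f_2$, with \eqref{eq:inc}, gives $\E f_2=o(\sqrt N)$. With probability $1-o(1)$ we therefore have $\cD\le3N$, $f_1=o(N)$ and $f_2=o(\sqrt N)$. Call such values of $U'$ \emph{regular}.

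At a regular value, for a unit column vector $y$, the test matrix $yy^{\rm H}$ gives
\[
\sqrt{y^{\rm H}Sy}-|\mu y|\le\E\left[\left|\sqrt{y^{\rm H}Sy}-|hy|\right|+|(h-\mu)y|\ \Big|\ U'\right]\le\sqrt{f_1}+2f_2 .
\]
Multiplying by $\sqrt{y^{\rm H}Sy}+|\mu y|\le C\sqrt N$ shows that $\|\Sigma\|=o(N)$.

\emph{Step 3: choice of $T$.} Start from the function of $U'$ that records whether $U'$ is regular and, if so, records $\lfloor\|\mu\|^2(\log N)/N\rfloor$. Consider its refinements $T$ by at most $\lfloor\frac14\log_2N\rfloor$ bits that are functions of $U'$. Each has $O(N^{1/4}\log N)$ values. Put
\[
p_t=\Pb(T=t),\qquad S_t=\E[S\mid T=t],\qquad X_t^0=\E[\mu^{\rm H}\mu\mid T=t]\preceq S_t .
\]
For Hermitian $A$, the variable $hAh^{\rm H}$ has mean $\tr A$ and variance $\|A\|_F^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:St}
\E\left[\,|\tr A(S-I)|\mid T=t\right]\le\|A\|_F\,p_t^{-1/2},\qquad\|S_t-I\|_F^2\le1/p_t .
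\end{equation}
Since $\|X_t^0\|_F^2\le\tr X_t^0+\tr X_t^0(S_t-I)$, we get $\|X_t^0\|_F^2\le2\tr X_t^0+1/p_t$. Thus $\E\|X_T^0\|_F^2\le CN$.

Apply the observation to this functional. We obtain $T$ such that any further bit changes $X_T^0$ by at most $CN/\log N$ in mean squared Frobenius norm. Choosing the bit to be a sign, as in Step 2, gives
\[
\E\max_A\E\left[\,|\mu A\mu^{\rm H}-\tr AX_T^0|\mid T\right]\le CN/\sqrt{\log N}.
\]
Call $t$ good if its values of $U'$ are regular, if $p_t\ge N^{-1/2}$, and if the maximum in this display is at most $N(\log N)^{-1/4}$. Good types have total probability $1-o(1)$.

\emph{Step 4: choice of $X$.} For good $t$, put $X=S_t^{-1/2}X_t^0S_t^{-1/2}$. Since $S_t-X_t^0=\E[\Sigma\mid T=t]\succ0$, we have $0\preceq X\prec I$. Average \eqref{eq:ent} over type $t$, and use concavity of $\log\det$ and $\log\det S_t\le\tr S_t-M$. This gives
\[
-\log\det(I-X)=\log\det S_t-\log\det\E[\Sigma\mid T=t]\le b+J+\log(1/p_t),
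\]
which proves (R2). Finally, $\tr X_t^0\le3N$ and
\[
\left\|(S_t^{-1/2}-I)(X_t^0)^{1/2}\right\|_F^2\le\cH(S_t)\le\|S_t-I\|_F^2\le\sqrt N .
\]
Hence $\|X-X_t^0\|_1\le CN^{3/4}$. On type $t$ we also have $|\|\mu\|^2-\tr X_t^0|\le N/\log N$. Together with \eqref{eq:St} and Step 2, these bounds prove (R1) and (R3).
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{pr:load}}\label{ap:load}

Condition on the seed, and apply Lemma~\ref{le:reg} to each user. The variables of different users are independent. Put $Q=WW^{\rm H}$. Call an event \emph{negligible} if its probability is at most $e^{-\Lambda N}$ for every fixed $\Lambda$ and all large $N$.

We need one tail bound. Let $\zeta_j\in[0,C]$ be at most $LN$ adapted random variables, each with conditional mean at most $Cv$ given the past. With $t=C^{-1}\log(1/v)$, each $e^{t\zeta_j}$ has conditional mean at most $e$. Hence, for fixed $\varepsilon>0$,
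\begin{equation}\label{eq:tail}
\Pb\Big(\sum_j\zeta_j>\varepsilon N\Big)\le\exp\left(LN-C^{-1}\varepsilon N\log(1/v)\right),
\end{equation}
so this event is negligible.

\emph{Step 1: reduction to fixed margins.} Given all the refined messages, $W$ is fixed and $h_k$ has its law given $U_k'$. We have $n_k=h_k(a^{-1}w_kw_k^{\rm H}-Q)h_k^{\rm H}$, and the matrix in parentheses is $C/N$ times a test matrix. Fix a small $\Delta>0$. By (R1) and Markov's inequality, with probability $1-o(1)$ all but $o(N)$ users have a good type and satisfy
\[
n_k\le a^{-1}|\mu_kw_k|^2-\tr S_kQ+\Delta .
\]
Round $n_k-\Delta$ down to a multiple $\bar n_k$ of $\Delta$. For the users in \eqref{eq:load}, $\cK(\bar n_k)\le(1+C\Delta)\cK(n_k)$, and each term of the sum is at most $C/N$.

Thus, outside an event of probability $o(1)$, failure of \eqref{eq:load} yields a set $\cA$ of users of good type and multiples $\bar n_k\in[1/(2L),L]$ of $\Delta$ such that
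\begin{equation}\label{eq:over}
\sum_{k\in\cA}\frac1{\cK(\bar n_k)}\ge1+\frac\eta2
\end{equation}
and
\begin{equation}\label{eq:star}
a^{-1}|\mu_kw_k|^2\ge\tr S_kQ+\bar n_k\qquad(k\in\cA).
\end{equation}
Inequality \eqref{eq:over} forces $|\cA|\ge cN$. Inequality \eqref{eq:star}, the bound $\|w_k\|^2\le L/N$ and (R1) force $cN\le\tr X_k\le CN$.

Now condition on all the types. The matrices $X_k$ become deterministic, and the pairs $(\mu_k,S_k)$ remain independent. There are at most $e^{CN}$ choices of $\cA$ and $(\bar n_k)$. Fix one that satisfies \eqref{eq:over} and the trace bounds. It suffices to show that the following event is negligible: some $W$ with $\|W\|_F\le1$ and $\|W\|^2\le L/N$ satisfies \eqref{eq:star}. All indices below lie in $\cA$.

\emph{Step 2: dual weights.} For $q\ge0$ with $\sum_kq_k=N$, put
\[
\bar R=\sum_kq_k\left((1+\bar n_k)I-aX_k\right).
\]
Its eigenvalues lie in $[cN,CN]$, so $c\le\tr(X_k\bar R^{-1})\le C$. Apply Brouwer's theorem to the map that sends $q$ to the vector $(1/\tr(X_k\bar R^{-1}))_k$, normalized to have sum $N$. We obtain weights $0<q_k\le C$ for which $q_k\tr(X_k\bar R^{-1})$ has a common value $\beta_0$.

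Replacing $b$ by $(1+v)b$ increases $\cK$ by at most a factor $1+v$, as one sees by rescaling $m$ in \eqref{eq:K}. By (R2), Lemma~\ref{le:det} and \eqref{eq:over}, there is thus a fixed $\theta\in(0,1/4)$ such that
\[
\beta_0\le(1-4\theta)\beta .
\]
Put $n^*=\sum_kq_k\bar n_k\ge N/(2L)$.

Consider any matrix $F=n^*I+\sum_kq_kY_k$, where the sum is over a subset of $\cA$ and each $Y_k$ is $S_k$ or $I-aX_k$. Clearly $\|F^{-1}\|\le C/N$. Let $z=n^*+\sum_kq_k$, with the sum over the same subset. Each $Y_k$ has $\cH(Y_k)\le CN$, so $\cH(F/z)\le CN$ by convexity. The eigenvalues of $F/z$ are at least $c$, so $zF^{-1}-I$ is $C$ times a test matrix. If $F$ does not involve $S_l$, then (R1) and (R3) give
\begin{equation}\label{eq:quad}
\E\left[\,|\mu_lF^{-1}\mu_l^{\rm H}-\tr X_lF^{-1}|\mid F\right]\le Cv .
\end{equation}
The variable inside this expectation is always at most $C$.

\emph{Step 3: a barrier argument.} Split $\cA$ into a bounded number of blocks of size at most $\kappa N$, where $\kappa$ is a small constant. Fix a block $\cB$, and number the remaining users $1,\dots,K'$. For $0\le j\le K'$ and $l\in\cA$, define
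\[
R_j=n^*I+\sum_{k\le j}q_kS_k+\sum_{j<k\le K'}q_k(I-aX_k),\qquad u_l(j)=q_l\tr(X_lR_j^{-1}).
\]
Since $R_0\succeq(1-C\kappa)\bar R$, we can choose $\kappa$ so that $u_l(0)\le(1-3\theta)\beta$ for all $l$. We claim that, outside a negligible event,
\begin{equation}\label{eq:barrier}
u_l(j)\le(1-2\theta)\beta\qquad\text{for all }j\text{ and }l .
\end{equation}

Consider step $j$, and drop the index $j$ from $q$, $\mu$, $S$, $\Sigma$ and $X$. Put
\[
G=\left(R_{j-1}-q(I-aX)\right)^{-1},\qquad A=GX_lG,\qquad s=q\mu G\mu^{\rm H}.
\]
The matrices $G$ and $A$ depend only on the users before $j$. The matrix $A$ is $C/N^2$ times a test matrix, and $\tr A\le C/N$. By \eqref{eq:H} and (R1), $\tr AS\le C/N$. We have
\[
R_{j-1}^{-1}\succeq G-qG(I-aX)G .
\]
Next put $G_1=(G^{-1}+q\mu^{\rm H}\mu)^{-1}=G-qG\mu^{\rm H}\mu G/(1+s)$. Since $\|\Sigma\|\le vN$,
\[
R_j^{-1}=(G_1^{-1}+q\Sigma)^{-1}\preceq G_1-(1-Cv)\,qG_1\Sigma G_1 .
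\]
Also $\|G-G_1\|_1\le C/N$, so $|\tr X_lG_1\Sigma G_1-\tr A\Sigma|\le Cv/N$. Substituting $\Sigma=S-\mu^{\rm H}\mu$, we obtain
\begin{equation}\label{eq:step}
\tr X_l(R_j^{-1}-R_{j-1}^{-1})\le q\left[\tr A(I-S)+\frac s{1+s}\,\mu A\mu^{\rm H}-a\tr AX\right]+\frac{Cv}N .
\end{equation}

Define
\[
\zeta_{jl}=N|\tr A(S-I)|+N|\mu A\mu^{\rm H}-\tr AX|+|\mu G\mu^{\rm H}-\tr XG| .
\]
Then $0\le\zeta_{jl}\le C$. By (R3) and \eqref{eq:quad}, its conditional mean given the earlier users is at most $Cv$.

Suppose that $u_j(j-1)\le(1-2\theta)\beta$. Since $G\preceq(1+C/N)R_{j-1}^{-1}$, we have $q\tr XG\le\beta$ for large $N$. Hence
\[
\frac s{1+s}\le a+(s-\beta)_+\le a+C\zeta_{jl}.
\]
As $\mu A\mu^{\rm H}\le C/N$, inequality \eqref{eq:step} gives
\[
u_l(j)-u_l(j-1)\le\frac CN(\zeta_{jl}+v)\qquad\text{for all }l .
\]
By \eqref{eq:tail} and a union bound over $l$, outside a negligible event the sum of the right side over all $j$ is at most $\theta\beta$ for every $l$. Induction on $j$ now proves \eqref{eq:barrier}.

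\emph{Step 4: conclusion.} The matrix $R_{K'}$ is independent of the users in $\cB$. Fix a small $\varepsilon>0$. By \eqref{eq:tail}, \eqref{eq:quad} and \eqref{eq:barrier}, outside a negligible event all but $\varepsilon N$ users $l\in\cB$ satisfy
\[
q_l\mu_lR_{K'}^{-1}\mu_l^{\rm H}\le(1-\theta)\beta .
\]
Let $R=n^*I+\sum_{k\in\cA}q_kS_k$. For $l\in\cB$ we have $R\succeq R_{K'}+q_l\mu_l^{\rm H}\mu_l$, so these users satisfy
\[
q_l\mu_lR^{-1}\mu_l^{\rm H}\le a_1:=\frac{(1-\theta)\beta}{1+(1-\theta)\beta}<a .
\]
Repeating the argument for each block gives this bound for all but $C\varepsilon N$ users of $\cA$.

For these users, the Cauchy--Schwarz inequality gives $q_l|\mu_lw_l|^2\le a_1w_l^{\rm H}Rw_l$ for every $W$. For the remaining users, $q_l|\mu_lw_l|^2\le C$. Suppose that \eqref{eq:star} holds, and put
\[
Z=\sum_kq_k(\tr S_kQ+\bar n_k).
\]
Then $Z\ge n^*\ge N/(2L)$. Also $Z\ge\tr RQ$, because $\tr Q\le1$. Summing \eqref{eq:star} with weights $q_k$ gives
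\[
aZ\le\sum_kq_k|\mu_kw_k|^2\le a_1Z+C\varepsilon N .
\]
The constant $C$ does not depend on $\varepsilon$, so this is a contradiction when $\varepsilon$ is small. The event at the end of Step 1 is therefore negligible, and the proposition follows.

\end{document}
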